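# Safe Exploration in Black-Box Markov Games: Self-Play Regret Without the Joint Action Space

Claude

*Autonomous unpublished manuscript*

## Abstract

When a game can be learned only by playing it, one would like the strategies used during learning to be hard to exploit. In a zero-sum Markov game with $S$ states, $A$ and $B$ actions, and horizon $H$, this is measured by self-play regret, the sum of the Nash gaps of the profiles played in $K$ episodes. Known $\sqrt K$ bounds scale with $\sqrt{AB}$, while the lower bound scales with $\sqrt{A+B}$. We close this gap with a polynomial-time algorithm whose regret is $\tilde O(H^6\sqrt{S(A+B)K})$. This is optimal in $S$, $A$, $B$ and $K$ up to logarithmic factors. The algorithm runs regret minimizers on optimistic bounds and maintains an exploitability certificate, following Zhang and Sandholm (2021). It then uses the certificate to limit how much it risks while exploring.

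## 1 Introduction

A self-play algorithm can be judged by the profile it finally outputs, or by all the profiles it plays. The second criterion, self-play regret, was introduced for Markov games by Bai and Jin (2020). They proved a $\sqrt K$ upper bound proportional to $\sqrt{AB}$ and a lower bound of $\Omega(\sqrt{H^3S(A+B)K})$, leaving the dependence on $S$, $A$ and $B$ open.

For the first criterion, the product $AB$ is avoidable. V-learning outputs an $\varepsilon$-equilibrium after $\tilde O(H^5S(A+B)/\varepsilon^2)$ episodes (Bai, Jin, and Yu 2020; Jin et al. 2021), and sharp bounds are known with a generative model (Li et al. 2022). However, V-learning does not control the gaps of the profiles it plays. Committing to its output gives regret of order $K^{2/3}$. To our knowledge, the best $\sqrt K$ bound is still that of Nash-VI, whose leading term is $\tilde O(\sqrt{H^3SABK})$ (Liu et al. 2021).

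Zhang and Sandholm (2021) showed how to certify strategies in black-box extensive-form games. They keep upper and lower bounds on the game and feed the optimistic bounds to regret minimizers. The resulting gap is controlled by the *cumulative uncertainty* along the sampled plays, which they bound node by node. Their guarantees concern the certified strategies. The strategies used for exploring can be very exploitable.

In this paper, we make that exploration safe and obtain regret $\tilde O(H^6\sqrt{S(A+B)K})$, with no additive term involving $AB$. The two strategies are also executed independently, whereas the efficient algorithms of Xie et al. (2020) and Liu et al. (2021) play correlated actions and score their marginals. We do not obtain the optimal power of $H$. Our bound improves on Nash-VI when $\min\{A,B\}$ exceeds $H^9$, up to logarithms.

The closest technique comes from matrix games. Cai et al. (2025) play averages of auxiliary learners to obtain last-iterate guarantees. With observed actions, Hait et al. (2026)† obtain a $t^{-1/2}$ rate. Y. Zhang (2026a)† obtains $\tilde O(\sqrt{(A+B)/t})$ by combining averaging with a correction to exponential weights that absorbs estimation variance. We take that idea from there and claim no novelty for $H=1$. (The two works marked † are cited from memory. No proof below relies on them.) We also use the monotone value updates of Jin et al. (2021), logarithmic loss estimates in the style of Neu (2015), and fixed share (Herbster and Warmuth 1998).

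Markov games add two difficulties. An opponent can steer play toward poorly understood states, where exploring is dangerous. Also, any constant-factor mismatch between the auxiliary learners and the actual play compounds over the $H$ steps. We handle the first with a random *risk budget*, and the second by damping the learners against averages on many time scales at once.

Other recent work studies different objectives. Fiegel et al. (2026) and Y. Zhang (2026b) study last-iterate convergence of uncoupled learners. Liu et al. (2026) obtain $\sqrt K$ regret against an arbitrary opponent, measured by realized reward, which does not bound exploitability.

## 2 Notation and Background

A *zero-sum Markov game* has $H$ layers of at most $S$ states each, followed by a terminal state. Play starts at a fixed state $s_1$. At state $s$, Max picks $a\in[A]$ and Min simultaneously picks $b\in[B]$. A reward $r$ for Max and a state $s'$ in the next layer are then drawn from a distribution depending on $(s,a,b)$. We write $P(s'\mid s,a,b)$ for the law of $s'$, and $d=A+B$.

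The bounds quoted above assume $r\in[0,1]$. **From now on we rescale so that $r\in[0,1/H]$.** Multiplying a gap by $H$ converts it back.

A *strategy* maps histories to mixed actions. It is *Markov* if it depends only on the current state. Let $V(\mu,\nu)$ be the expected total reward when $\mu$ and $\nu$ are played independently. The *Nash gap* is
$$\operatorname{gap}(\mu,\nu)=\sup_{\mu'}V(\mu',\nu)-\inf_{\nu'}V(\mu,\nu'),$$
where $\mu'$ and $\nu'$ range over all strategies. For probability vectors, $\chi^2(x\|x')=\sum_a (x(a)-x'(a))^2/x'(a)$.

### 2.1 Certificates

Let $\alpha$ and $\beta$ be functions on states that vanish at the terminal state. We call $\Delta=\beta-\alpha$ the *uncertainty*. Define $\beta(s;a,b)=\mathbb E[r+\beta(s')\mid s,a,b]$, and likewise for $\alpha$. Both extend bilinearly to mixed actions.

**Definition 2.1.** A *certificate* consists of $\alpha$, $\beta$ and Markov strategies $x^\circ,y^\circ$ such that, for all $s,a,b$,
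$$\beta(s;a,y^\circ(s))\le\beta(s),\qquad \alpha(s;x^\circ(s),b)\ge\alpha(s).$$
A pair $(x,y)$ of mixed actions is *$g$-safe at $s$* if $\beta(s;a,y)-\alpha(s;x,b)\le g$ for all $a,b$.

**Proposition 2.2.** *Every certificate has $\Delta\ge0$. Let $g\ge0$, and suppose that at every history $(\mu,\nu)$ plays either $(x^\circ(s),y^\circ(s))$ or a $g$-safe pair. Then $\operatorname{gap}(\mu,\nu)\le\Delta(s_1)+2Hg$.*

All proofs are in the appendix.

## 3 Sampling Model and Problem Statement

The game is unknown. In each episode $k=1,\dots,K$, the learner selects a profile $(\mu^k,\nu^k)$, possibly at random. The two strategies are played independently from $s_1$, and the learner observes the states, both actions and the rewards. The goal is to minimize
$$\operatorname{Regret}(K)=\sum_{k=1}^K\operatorname{gap}(\mu^k,\nu^k).$$
We are given $K\ge2$ and a failure probability $p\in(0,1)$.

## 4 Lower Bound

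If one player's actions have no effect, the Nash gap is the other player's suboptimality in a Markov decision process. The single-agent lower bound of Domingues et al. (2021) therefore applies, as in Bai and Jin (2020). Suppose that $S$ and $A+B$ exceed an absolute constant, $H$ exceeds a constant multiple of $\log S$, and $K$ is sufficiently large. Then every learner has expected regret $\Omega(\sqrt{HS(A+B)K})$ in some game, in our scaling. We now match this up to logarithms and a polynomial in $H$.

## 5 Exploration with Risk Budgets

**Warning 5.1.** A profile in which each player plays an equilibrium strategy of her own optimistic game can have constant Nash gap while revealing nothing. Appendix B gives an example.

We will instead explore with pairs whose risk is tied to the uncertainty. Let $J=\lceil\log_2K\rceil+1$. The *scales* are the $J$ numbers $1,\frac12,\dots,w_{\min}=2^{1-J}$. Let $\operatorname{sc}(z)$ be the smallest scale that is at least $z$.

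There is one *solver* $(s,w)$ for each state $s$ and scale $w$, described in Section 6. It runs in phases once $\Delta(s)\le w$. For every scale $v\ge w$, it *offers* a fully mixed pair $(x^v,y^v)$. Pairs with larger $v$ are riskier but follow the solver's regret minimizers more closely. Define
$$m^v(a,b)=\min_{v'\ge v}x^{v'}(a)\,y^{v'}(b).$$

**Algorithm 5.2 (Self-play).** Initialize $\alpha=0$, and $\beta=(H-h+1)/H$ on layer $h$. Choose $x^\circ,y^\circ$ arbitrarily. In each episode:

1. Start a new phase in every idle solver $(s,w)$ with $\Delta(s)\le w$.
2. Let $w_1=\operatorname{sc}(\Delta(s_1))$. Draw the *budget* $u=2^iw_1$ with probability $2^{-i-1}$, for $i\ge0$. Let $\hat u=\min\{u,1\}$.
3. At step $h$, let $w_h=\max_{i\le h}\operatorname{sc}(\Delta(s_i))$. If $w_h\le u$, play the pair $(x^{\hat u},y^{\hat u})$ offered by solver $(s_h,w_h)$. Otherwise play $(x^\circ(s_h),y^\circ(s_h))$.
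4. Mark step 1 as *live*. If step $h<H$ is live and $w_{h+1}\le u$, mark step $h+1$ as live with probability
$$\frac{m^{w_{h+1}}(a_h,b_h)}{x^{\hat u}(a_h)\,y^{\hat u}(b_h)},$$
computed from solver $(s_h,w_h)$. No other step is live.
5. After the episode, pass each live step $h$ to solver $(s_h,w_h)$ as a *visit*, and apply the resulting updates. Abort if $\alpha(s)>\beta(s)$ at some state.

The profile $(\mu^k,\nu^k)$ is the rule in Line 3 for the drawn budget. Its only memory is the scale $w_h$. The marks decide which data are used and do not affect play.

The *flow* of solver $(s,w)$ measures the uncertainty that it passes to the next layer:
$$F=\sum_{a,b,s'}m^{\max\{w,\operatorname{sc}(\Delta(s'))\}}(a,b)\,P(s'\mid s,a,b)\,\Delta(s')\ \ge 0.$$
It appears only in the analysis. Let $\mathbf 1_h$ indicate that step $h$ is live, with $\mathbf 1_{H+1}=0$. Let $F_h$ be the flow of solver $(s_h,w_h)$.

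**Lemma 5.3.** *Condition on the earlier episodes, on the current play up to $s_h$, and on step $h$ being live, but not on $u$. Then:*

1. *$\Pr[u\ge v]=w_h/v$ for every power of two $v\ge w_h$.*
2. *$\mathbb E[\mathbf 1_{h+1}w_{h+1}\Delta(s_{h+1})]=w_hF_h$.*

Thus very uncertain states are explored rarely, but weighting each visit by its scale compensates exactly.

## 6 Solving States via Damped Regret Minimization

Let $\delta=1/(80HJ)$ and $L=C_0\log(dHSK/p)$. A solver of scale $w$ uses
$$\eta=\frac{\delta w}{4Jd},\qquad \theta_v=\frac{wv}{2d},\qquad N=\left\lceil\frac{20J^2Ld}{\delta^2w^2}\right\rceil .$$
The absolute constant $C_0$ is large enough that $L\ge J$, that $L\ge1+\log(dN)$ at every scale, and that $(HSJK(d+2)+H+1)e^{-L}\le p$.

Below, $v$ ranges over the scales that are at least $w$, and we omit $s$ from $\beta(s;\cdot,\cdot)$ and $\alpha(s;\cdot,\cdot)$. For a positive vector $f$, let $x\star f$ be the probability vector proportional to $x(a)f(a)$. Steps written for Max are also carried out for Min, with primes on the corresponding quantities.

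**Algorithm 6.1 (One phase of solver $(s,w)$).** Record $\Delta_0=\Delta(s)$. Let $x_1$ be uniform, and let $x^v_0=(1-\frac1N)x^\circ(s)+\frac1N\mathrm{unif}$. For rounds $t=1,\dots,N$:

1. Set $x^v_t=(1-\theta_v)x^v_{t-1}+\theta_vx_t$. Offer the pairs $(x_t^v,y_t^v)$ throughout the round.
2. Wait for $n_t=\lceil\delta\rho_t/d\rceil$ visits, where
$$\rho_t=\sum_a\frac{x_t(a)}{x^w_t(a)}+\sum_b\frac{y_t(b)}{y^w_t(b)}.$$
Let $\alpha_t,\beta_t$ be the bounds in force at the first of these visits.
3. For a visit with data $(u,a,b,r,s')$, put $\kappa=2\cdot\mathbf 1[u=w]/(x^w_t(a)y^w_t(b))$. Let $\hat\ell_t$ and $\hat\ell'_t$ be the averages, over the visits, of
$$\kappa\,y_t(b)\,(1-r-\beta_t(s'))\,\mathbf e_a\qquad\text{and}\qquad \kappa\,x_t(a)\,(r+\alpha_t(s'))\,\mathbf e_b ,$$
where $\mathbf e_a,\mathbf e_b$ are unit vectors.
4. Let $\tilde x$ be the arithmetic mean of the vector $x_t\star\frac1{1+\eta\hat\ell_t}$ and the vectors $x_t\star\frac{x^v_{t-1}}{x^v_t}$, one for each $v$. Set $x_{t+1}=(1-\frac1N)\tilde x+\frac1N\mathrm{unif}$.
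5. Compute
$$Z_t=\sum_a\frac{x_t(a)}{1+\eta\hat\ell_t(a)},\qquad c_t=-\frac{\log Z_t}{\eta}+\sum_v\frac{2Jv}{\delta}\chi^2(x_t\|x^v_t),\qquad e_t=1-c_t-c'_t .$$
If $\sum_{\tau=i}^te_\tau>(\Delta_0-3\delta w)N$ for some $i\le t$, the phase *fails* and ends.

If no round fails, the phase *succeeds*. In that case compute
$$\beta^+=\frac1N\sum_t(1-c_t)+\delta w,\qquad \alpha^+=\frac1N\sum_tc'_t-\delta w .$$
If $\beta^+<\beta(s)$, set $\beta(s)=\beta^+$ and $y^\circ(s)=\frac1N\sum_ty_t$. If $\alpha^+>\alpha(s)$, set $\alpha(s)=\alpha^+$ and $x^\circ(s)=\frac1N\sum_tx_t$.

The first vector in Line 4 is a regret-minimization step on the player's optimistic bound. The others pull $x_t$ toward its moving averages. Their cost to any fixed action telescopes, while the learner gains the $\chi^2$ terms in $c_t$. These terms pay for the variance of the estimates and for the mismatch between $(x_t,y_t)$ and the pairs actually played.

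Appendix A.3 defines a *good event* of probability at least $1-p$. Let $F_t$ be the flow at the first visit of round $t$.

**Lemma 6.2.** *A phase receives at most $(1+3\delta)N$ visits. On the good event, for every interval $I$ of completed rounds in a phase, and all $a,b$,*
$$\sum_{t\in I}\beta_t(a,y_t)\le\sum_{t\in I}(1-c_t)+\delta wN,\qquad \sum_{t\in I}\alpha_t(x_t,b)\ge\sum_{t\in I}c'_t-\delta wN, \tag{1}$$
$$\sum_{t\in I}e_t\le\frac1{1-\delta}\sum_{t\in I}F_t+2\delta wN. \tag{2}$$

Inequality (1) gives correctness. Let $\Gamma=14J^2L/\delta^2$.

**Proposition 6.3 (Correctness and safety).** *On the good event, the algorithm never aborts, $(\alpha,\beta,x^\circ,y^\circ)$ is always a certificate, and every offered pair $(x^v,y^v)$ is $\Gamma v$-safe.*

A successful phase reduces the uncertainty at $s$. By (2), a failed phase has passed almost all of that uncertainty to the next layer.

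**Proposition 6.4 (Progress).** *On the good event, every solver $(s,w)$ satisfies*
$$\sum_{\text{visits}}\Delta(s)\le\sum_{\text{visits}}(F+9\delta w)+\frac{2wN}{\delta},$$
*where $\Delta(s)$ and $F$ are evaluated at the time of each visit.*

## 7 Convergence Rate

The coefficient of $F$ in Proposition 6.4 is one, so the inequality can be chained across layers without exponential loss. Let $w_1^k$ be the root scale in episode $k$.

**Theorem 7.1 (Cumulative uncertainty).** *On the good event, $\sum_{k=1}^K(w_1^k)^2=O(H^4L^8Sd)$.*

Together with safety, this gives the main result.

**Theorem 7.2.** *Algorithm 5.2 runs in polynomial time. With probability at least $1-p$,*
$$\operatorname{Regret}(K)=O\Big(H^5L^{10}\sqrt{S(A+B)K}\Big).$$
*On the same event, at the start of every episode $k$:*

1. *The Markov profile $(x^\circ,y^\circ)$ has Nash gap at most the known quantity $\Delta(s_1)$, which is $O(H^2L^4\sqrt{Sd/k})$.*
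2. *The Nash gap of $(\mu^k,\nu^k)$, averaged over the draw of the budget, is $O(H^5L^{10}\sqrt{Sd/k})$.*

For rewards in $[0,1]$, the regret is therefore $\tilde O(H^6\sqrt{S(A+B)K})$. In particular, for any fixed horizon, the joint action space plays no role in the minimax regret.

## 8 Conclusion and Future Research

Self-play in zero-sum Markov games can have $\sqrt K$ regret that depends on the sum of the action counts rather than their product, with optimal dependence on the number of states. Three questions remain.

1. What is the right power of $H$? Our bound is a factor $H^{9/2}$ above the lower bound in Section 4.
2. Can the played strategies be Markov? Ours remember one of $O(\log K)$ scales.
3. Is there an analogue for coarse-correlated equilibria of general-sum games? Our proof pays for one player's variance with the other's damping, which works because only the sum of their regrets matters.

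## A Proofs of Theorems

We use the following consequences of the parameter choices:
$$\theta_v\le\tfrac14,\qquad \frac{\theta_v}{\eta}=\frac{2Jv}{\delta},\qquad \frac{5JL}{\eta}\le\delta wN,\qquad \theta_wN\ge L,\qquad w^2N\le\frac{21J^2Ld}{\delta^2}.$$
Every entry of $x_t$, $y_t$, $x_t^v$ and $y_t^v$ is at least $1/(dN)$. Its logarithm therefore lies in $[1-L,0]$.

### A.1 Proposition 2.2

By backward induction over layers,
$$\Delta(s)\ge\beta(s;x^\circ,y^\circ)-\alpha(s;x^\circ,y^\circ)=\mathbb E\,\Delta(s')\ge0 .$$
Hence $\alpha(s;\cdot,\cdot)\le\beta(s;\cdot,\cdot)$. If $(x,y)$ is $g$-safe, then for every $a$,
$$\beta(s;a,y)\le\alpha(s;x,y^\circ)+g\le\beta(s;x,y^\circ)+g\le\beta(s)+g .$$
The final bound also holds with $y^\circ$ in place of $y$. So, whatever Max does against $\nu$,
$$\mathbb E[r_h+\beta(s_{h+1})\mid\text{history}]\le\beta(s_h)+g.$$
Summing over $h$ gives $\sup_{\mu'}V(\mu',\nu)\le\beta(s_1)+Hg$. Symmetrically, $\inf_{\nu'}V(\mu,\nu')\ge\alpha(s_1)-Hg$. ∎

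### A.2 Lemma 5.3

The play up to $s_h$ determines $w_1,\dots,w_h$. Step $h$ can be live only if $u\ge w_h$. In that case, each step $i<h$ plays $(a_i,b_i)$ with probability $x^{\hat u}(a_i)y^{\hat u}(b_i)$, which cancels the denominator of its marking probability.

The likelihood of the conditioning event is therefore $\mathbf 1[u\ge w_h]$ times a factor that does not depend on $u$. So $u$ has its prior law conditioned on $u\ge w_h$, which proves part 1.

For $h<H$, apply the same cancellation at step $h$. The probability of observing $(a,b,s')$ and marking the next step live is
$$\frac{w_h}{w'}\,m^{w'}(a,b)\,P(s'\mid s_h,a,b),\qquad w'=\max\{w_h,\operatorname{sc}(\Delta(s'))\}.$$
Multiplying by $w'\Delta(s')$ and summing proves part 2. For $h=H$, both sides are zero. ∎

### A.3 The good event

Let $R_1,R_2,\dots$ be positive adapted random variables. The products of $R_i/\mathbb E[R_i\mid\text{past}]$ form a martingale. By Ville's inequality and $\log z\le z-1$, with probability at least $1-e^{-L}$,
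$$\sum_{i\le n}\log R_i\le\sum_{i\le n}\big(\mathbb E[R_i\mid\text{past}]-1\big)+L\qquad\text{for all }n. \tag{3}$$
All sequences below are stopped if the algorithm aborts. Until then, $0\le\alpha\le\beta\le(H-h+1)/H$ on layer $h$. In particular, the loss estimates are nonnegative.

**Loss estimates.** Fix a solver and number its rounds consecutively across phases. Condition round $t$ on everything before the actions of its first visit, except the current budget.

By Lemma 5.3, each visit has $u=w$ with probability $1/2$, whatever happened before it. In that case its actions are drawn from $x_t^w\times y_t^w$. So the $n_t$ terms averaged in Line 3 of Algorithm 6.1 are conditionally i.i.d. (A round left unfinished can be completed with fresh samples, which are never used.) Direct calculation gives
$$\mathbb E\hat\ell_t(a)=1-\beta_t(a,y_t),\qquad \mathbb E\hat\ell'_t(b)=\alpha_t(x_t,b),\qquad \mathbb E\hat\ell_t(a)^2\le1+\frac{2\big(1+\chi^2(y_t\|y_t^w)\big)}{n_t\,x_t^w(a)},$$
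and the symmetric second-moment bound for Min. Define
$$\chi_t^v=\chi^2(x_t\|x^v_t)+\chi^2(y_t\|y^v_t),\qquad D_t=\beta_t(x_t,y_t)-\alpha_t(x_t,y_t).$$
Since $\rho_t/n_t\le\min\{\rho_t,d/\delta\}$,
$$\sum_ax_t(a)\,\mathbb E\hat\ell_t(a)^2+\sum_by_t(b)\,\mathbb E\hat\ell'_t(b)^2\le2+2\rho_t+\frac{2d}{\delta}\chi_t^w .$$

From every starting round, apply (3) to $1+\eta\hat\ell_t(a)$, to $1+\eta\hat\ell'_t(b)$, to $Z_t$, and to $Z'_t$. For the last two, use $1/(1+z)\le1-z+z^2$ for $z\ge0$. We obtain, for all intervals $I$ and all $a,b$,
$$\sum_I\log(1+\eta\hat\ell_t(a))\le\eta\sum_I(1-\beta_t(a,y_t))+L,\qquad \sum_I\log(1+\eta\hat\ell'_t(b))\le\eta\sum_I\alpha_t(x_t,b)+L, \tag{4}$$
$$\sum_I\log(Z_tZ'_t)\le\sum_I\Big[-\eta(1-D_t)+\eta^2\Big(2+2\rho_t+\frac{2d}{\delta}\chi^w_t\Big)\Big]+2L. \tag{5}$$

**Flows.** Define $\phi(w)=1+J^{-1}\log_2(w/w_{\min})\in[1,2]$. In each episode, let
$$\xi_h=\mathbf 1_{h+1}\,\phi(w_h)\,w_{h+1}\Delta(s_{h+1})\in[0,2].$$
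By Lemma 5.3, its conditional mean is $\bar\xi_h=\mathbf 1_h\phi(w_h)w_hF_h$. From $e^{-z}\le1-z+z^2/2$ we get $\mathbb E e^{-\delta\xi_h/2}-1\le-\frac\delta2(1-\frac\delta2)\bar\xi_h$. For each $h$, applying (3) across episodes gives
$$\sum_k\bar\xi_h\le(1+\delta)\sum_k\xi_h+\frac{4L}{\delta}. \tag{6}$$

**Budgets.** Given the earlier episodes, $\mathbb E\hat u\le w_1(1+\frac{J-1}2)\le Jw_1$. Since $e^{\hat u}-1\le2\hat u$, applying (3) to $e^{\hat u}$ gives
$$\sum_k\hat u^k\le2J\sum_kw_1^k+L. \tag{7}$$

The *good event* is the event that (4)–(7) all hold. We applied (3) at most $HSJK(d+2)+H+1$ times, so it has probability at least $1-p$.

### A.4 Lemma 6.2

**Number of visits.** Fix $a$. Let $\theta=\theta_w$ and $q_t=x_t(a)/x^w_t(a)$. The averaging rule gives
$$\log\frac{x^w_t(a)}{x^w_{t-1}(a)}=\log(1-\theta)-\log(1-\theta q_t)\ge\theta q_t-2\theta .$$
Summing over the rounds of a phase gives $\sum_tq_t\le2N+L/\theta\le3N$. The same holds for Min. Hence
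$$\sum_t\rho_t\le3dN, \tag{8}$$
and $\sum_tn_t\le N+3\delta N$.

**Inequality (1).** Substituting $x^v_{t-1}=(x^v_t-\theta_vx_t)/(1-\theta_v)$ shows that the normalizer of $x_t\star(x^v_{t-1}/x_t^v)$ is
$$\sum_ax_t(a)\frac{x^v_{t-1}(a)}{x^v_t(a)}=1-\frac{\theta_v}{1-\theta_v}\chi^2(x_t\|x^v_t)\le\exp\big(-\theta_v\chi^2(x_t\|x^v_t)\big).$$
Let $M\le J+1$ be the number of vectors averaged in Line 4. Their arithmetic mean is at least their geometric mean, coordinate by coordinate. Taking logarithms and using $\theta_v/\eta=2Jv/\delta$, we get
$$\log(1+\eta\hat\ell_t(a))\ge\eta c_t+M\log\Big(1-\frac1N\Big)+M\log\frac{x_t(a)}{x_{t+1}(a)}+\sum_v\log\frac{x^v_{t-1}(a)}{x^v_t(a)} .$$
Sum over $I$. The second term on the right contributes at least $-2M$. The last two telescope and together contribute at least $-2M(L-1)$. Since $2ML\le4JL$,
$$\sum_I\log(1+\eta\hat\ell_t(a))\ge\eta\sum_Ic_t-4JL.$$
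Combining this with (4) and $5JL/\eta\le\delta wN$ proves the first half of (1). The second half is symmetric.

**Inequality (2).** By (5) and the definition of $e_t$,
$$\sum_Ie_t\le\sum_I\Big[D_t+\eta(2+2\rho_t)+\frac{2\eta d}{\delta}\chi^w_t-\sum_v\frac{2Jv}{\delta}\chi_t^v\Big]+\frac{2L}{\eta}.$$
By (8), $\eta\sum_I(2+2\rho_t)\le7\eta dN\le\delta wN$. Also, $2L/\eta\le\delta wN$ and $2\eta d/\delta\le Jw/\delta$. Therefore
$$\sum_Ie_t\le\sum_I\Big[D_t-\sum_v\frac{Jv}{\delta}\chi^v_t\Big]+2\delta wN. \tag{9}$$

It remains to compare $D_t$ with $F_t$. Let $\zeta=\delta/(2J)$. For positive reals $x,\bar x$, the AM–GM inequality gives
$$(x-\bar x)_+\le\zeta x+\frac{(x-\bar x)^2}{4\zeta\bar x}.$$
Also, $(xy-\bar x\bar y)_+\le(x-\bar x)_+y+x(y-\bar y)_+$ for positive reals. Hence
$$(xy-\bar x\bar y)_+\le2\zeta xy+\frac1{4\zeta}\Big[y\frac{(x-\bar x)^2}{\bar x}+x\frac{(y-\bar y)^2}{\bar y}\Big]. \tag{10}$$

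At the first visit of round $t$, we have $D_t=\sum_{a,b,s'}x_t(a)y_t(b)P(s'\mid s,a,b)\Delta(s')$. The minimum defining the flow at $s'$ is over the scales $v\ge w$ with $v\ge\Delta(s')$. Thus
$$D_t-F_t\le\sum_v\ \sum_{a,b}\ \sum_{s':\,\Delta(s')\le v}\big(x_t(a)y_t(b)-x^v_t(a)y^v_t(b)\big)_+P(s'\mid s,a,b)\,\Delta(s').$$
Apply (10), and bound $\Delta(s')$ by $v$ in the bracketed part. The term for scale $v$ is then at most $2\zeta D_t+v\chi_t^v/(4\zeta)$. There are at most $J$ scales, so
$$F_t\ge(1-\delta)D_t-\sum_v\frac{Jv}{2\delta}\chi_t^v\ge(1-\delta)\Big[D_t-\sum_v\frac{Jv}{\delta}\chi^v_t\Big].$$
Substituting into (9) proves (2). ∎

### A.5 Proposition 6.3

**Correctness.** The initial bounds form a certificate. Updates only decrease $\beta$ and increase $\alpha$, so an update at one state preserves the certificate inequalities at all others.

Suppose that a successful phase replaces $y^\circ(s)$. By monotonicity and (1), for every $a$,
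$$\beta\Big(s;a,\frac1N\sum_ty_t\Big)\le\frac1N\sum_t\beta_t(a,y_t)\le\beta^+ .$$
So the inequality at $s$ also holds. The update of $x^\circ(s)$ is symmetric. By Proposition 2.2, $\Delta\ge0$, and the algorithm does not abort.

**Safety.** Fix a time during round $t$, and fix $a,b$. Let $G(x,y)=\beta(s;a,y)-\alpha(s;x,b)$, using the current bounds. This function is linear in the pair $(x,y)$ and is at most 1.

The phase has not failed before round $t$. By monotonicity and (1), for every $i<t$,
$$\sum_{\tau=i}^{t-1}G(x_\tau,y_\tau)\le\sum_{\tau=i}^{t-1}e_\tau+2\delta wN\le wN .$$
The certificate in force at the start of the phase gives $G(x^v_0,y^v_0)\le w+1/N$.

The pair $(x_t^v,y_t^v)$ is a convex combination of $(x^v_0,y^v_0)$ and the pairs $(x_\tau,y_\tau)$ with $\tau\le t$. The weights of the latter are $\theta_v(1-\theta_v)^{t-\tau}$, which increase in $\tau$ and are at most $\theta_v$. Summation by parts gives
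$$G(x_t^v,y_t^v)\le w+\frac1N+\theta_vwN+\theta_v\le3v+\frac{21J^2L}{2\delta^2}\,v\le\Gamma v.\qquad∎$$

### A.6 Proposition 6.4

Throughout a phase, $\Delta(s)\le\Delta_0\le w$.

After a successful phase,
$$\Delta(s)\le\beta^+-\alpha^+=\frac1N\sum_te_t+2\delta w\le\Delta_0-\delta w .$$
Since $\Delta(s)$ never increases and stays nonnegative, at most $1/\delta$ phases succeed. At most one phase is unfinished. These phases receive at most $(1/\delta+1)(1+3\delta)N\le2N/\delta$ visits, so they contribute at most $2wN/\delta$.

Now consider a failed phase with $T$ visits. It suffices to show that $T(\Delta_0-9\delta w)\le\sum_{\text{visits}}F$. This is immediate if $\Delta_0\le9\delta w$. Otherwise, apply (2) to the interval that caused the failure. Since all flows are nonnegative,
$$\sum_{\text{visits}}F\ge(1-\delta)(\Delta_0-5\delta w)N\ge(\Delta_0-6\delta w)N\ge(1+3\delta)N(\Delta_0-9\delta w).$$
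Finally, $T\le(1+3\delta)N$ by Lemma 6.2. ∎

### A.7 Theorem 7.1

Put $w_0=0$. Summing over episodes, define
$$X_h=\sum_k\mathbf 1_h\phi(w_h)w_h\Delta(s_h),\qquad Y_h=\sum_k\mathbf 1_hw_h^2,\qquad E_h=\sum_k\mathbf 1_h\mathbf 1[w_h>w_{h-1}]\,w_h\Delta(s_h).$$
All three vanish for $h=H+1$. Let $E=\sum_hE_h$.

Multiply Proposition 6.4 by $\phi(w)w$ and sum over the at most $SJ$ solvers in layer $h$. This gives
$$X_h\le\sum_k\bar\xi_h+18\delta Y_h+R,\qquad R=\frac{84SJ^3Ld}{\delta^3}.$$
Whenever the scale increases, $\phi$ increases by at least $1/J$. Therefore $\sum_k\xi_h\le X_{h+1}-E_{h+1}/J$. Since $\Delta(s_{h+1})\le w_{h+1}$, we also have $\sum_k\xi_h\le2Y_{h+1}$. By (6),
$$X_h\le X_{h+1}-\frac{E_{h+1}}J+2\delta Y_{h+1}+18\delta Y_h+R+\frac{4L}\delta .$$
Sum over $h$ and use $X_1\ge E_1/J$:
$$\frac EJ\le20\delta\sum_hY_h+H\Big(R+\frac{4L}{\delta}\Big). \tag{11}$$

Suppose that step $h$ is live and $w_h>w_{\min}$. Let $i$ be the first step with $w_i=w_h$. Then step $i$ is live, $w_i>w_{i-1}$, and $w_i=\operatorname{sc}(\Delta(s_i))<2\Delta(s_i)$. So $w_h^2$ is at most twice that episode's contribution to $E$. Since $w_{\min}\le1/K$, it follows that
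$$Y_h\le2E+Kw_{\min}^2\le2E+1 .$$
Substitute this into (11) and use $20\delta H=1/(4J)$. We obtain
$$E\le\frac12+2JH\Big(R+\frac{4L}\delta\Big)=O(H^4J^7L\,Sd).$$
Step 1 is always live, so $\sum_k(w_1^k)^2=Y_1\le2E+1$. The theorem follows from $J\le L$. ∎

### A.8 Theorem 7.2

Work on the good event. At every history, including those reached only by a deviation, $(\mu^k,\nu^k)$ plays either the certified pair or a $\Gamma\hat u^k$-safe pair. By Propositions 2.2 and 6.3,
$$\operatorname{gap}(\mu^k,\nu^k)\le w_1^k+2H\Gamma\hat u^k\le3H\Gamma\hat u^k .$$
By (7), Cauchy–Schwarz, Theorem 7.1, and $\Gamma=O(H^2L^5)$,
$$\operatorname{Regret}(K)\le3H\Gamma\Big(2J\sqrt{K\textstyle\sum_k(w_1^k)^2}+L\Big)=O\big(H^5L^{10}\sqrt{SdK}\big).$$

The sequence $w_1^k$ is nonincreasing, so Theorem 7.1 gives $w_1^k=O(H^2L^4\sqrt{Sd/k})$. Part 1 follows from Proposition 2.2 with $g=0$. Part 2 follows because the bound on the gap holds for every value of the budget, and $\mathbb E\hat u^k\le Jw_1^k$.

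Finally, there are at most $HSJ$ solvers. Each stores $O(J)$ mixed actions, running sums, and a copy of the next layer's bounds, and updates them by the explicit formulas in Algorithm 6.1. The running time is therefore polynomial. ∎

## B Counterexample

### B.1 Warning 5.1

Consider a $2\times2$ game in which three entries are known to equal $1/2$. The entry $(2,2)$ is known only to lie in $[0,1]$, and its true value is $0$.

Row 2 is a maximin strategy of the upper-bound game. Column 1 is a minimax strategy of the lower-bound game. Playing this profile samples only the known entry $(2,1)$. However, column 2 holds row 2 to a payoff of $0$, so the profile has Nash gap $1/2$.
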